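\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Anharmonic chains with sparse noise]{Rigidity of stationary states and Euler equations for anharmonic chains with sparse noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study chains of anharmonic oscillators in which almost all particles obey Newton's equations exactly. The usual derivation of the Euler equations for such chains rests on a theorem of Fritz, Funaki and Lebowitz, which requires random collisions on every bond, translation invariance and finite entropy. We prove that a stationary state of the infinite deterministic chain, with $V''>0$ and bounded second moments, is a mixture of Gibbs states as soon as the momenta of \emph{one} triple of neighbouring particles are exchangeable. No translation invariance or regularity is assumed, and three particles cannot be replaced by two. For uniformly convex Gevrey potentials with bounded second derivative, a quantitative form of the argument gives the Euler equations before shocks, with a rate, when the collisions in a ring of $N$ particles are confined to fixed triples spaced up to $c\log N/\log\log N$ apart.

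\medskip\noindent{\sc AMS Classification (MSC 2020).} 82C22, 60K35, 82C05, 35Q31
\end{abstract}

\maketitle

\section{Introduction}

Consider the chain of oscillators
\begin{equation}\label{newton}
\dot r_j=p_j-p_{j-1},\qquad \dot p_j=V'(r_{j+1})-V'(r_j),
\end{equation}
where $p_j$ is the momentum of particle $j$ and $r_j$ is the stretch of the spring joining it to particle $j-1$. Stretch, momentum and energy are locally conserved. When space and time are rescaled by the same large factor, their densities $\mathsf r,u,\mathsf e$ are expected to solve the Euler equations
\begin{equation}\label{euler}
\pa_t\mathsf r=\pa_xu,\qquad \pa_tu=\pa_x\tau,\qquad \pa_t\mathsf e=\pa_x(u\tau),
\end{equation}
in which $\tau=\tau(\mathsf r,\mathsf e-u^2/2)$ is the equilibrium tension. For smooth solutions, Yau's relative entropy method \cite{Yau} reduces this claim to the \emph{ergodic hypothesis}: the translation invariant stationary states of finite specific entropy are mixtures of Gibbs states. Proving that hypothesis for a Hamiltonian system is a central open problem of statistical mechanics \cite{Spohn,EO}. It cannot hold for every $V$. Indeed, for the harmonic chain \eqref{euler} fails unless the temperature is constant; see \cite[Section 1.1]{BHO}.

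Following Olla, Varadhan and Yau \cite{OVY}, one therefore adds a noise that respects the conservation laws. For lattice systems with random exchanges of neighbouring momenta, the ergodic hypothesis was proved by Fritz, Funaki and Lebowitz \cite{FFL}; for gases see \cite{LO,FLO}. Braxmeier-Even and Olla \cite{EO} then derived \eqref{euler} for the chain. In all these works \emph{every} particle feels the noise. The proof in \cite{FFL} depends on this: the noise makes the whole sequence of momenta exchangeable, and only afterwards is the Hamiltonian flow used, to identify the state.

It is natural to ask how little contact with randomness is enough. Lykov and Malyshev \cite{LM} raised this question and obtained ergodicity for finite linear systems in which one particle undergoes velocity flips. For finite nonlinear chains, Eckmann, Pillet and Rey-Bellet \cite{EPR} used H\"ormander's commutators \cite{Hor} to carry the effect of heat baths into the bulk. We know of no corresponding result for the ergodic hypothesis or the Euler limit of an anharmonic chain. Our results are, informally, as follows (precise versions are in Section \ref{sec:main}).

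\medskip\noindent
{\bf Theorem.} {\it
{\rm(i)} A stationary state of \eqref{newton} on $\Z$ that is invariant under the permutations of $p_{-1},p_0,p_1$ is a mixture of Gibbs states.

{\rm(ii)} The ergodic hypothesis holds if momenta are randomly permuted inside a periodic family of triples of neighbours, however long the period.

{\rm(iii)} On a ring of $N$ particles, let the noise act only inside fixed triples with spacing at most $\ell\le c\log N/\log\log N$. Then \eqref{euler} holds as long as its solution is smooth. Starting from local equilibrium, the relative entropy per particle is $O(N^{-c/\ell})$.}
\medskip

In (iii), all but a fraction $O(\log\log N/\log N)$ of the particles may obey \eqref{newton} at all times, and the noisy particles never change their neighbours. We stress that the problem with no noise at all is not solved here.

The proofs start from one observation. If a stationary state is invariant under a permutation, then it is also stationary for the flow conjugated by that permutation, and the generators of the two flows differ by a \emph{local} vector field. Commutators of these generators produce rotations of the momenta anywhere in the chain. The only divisions needed are by positive combinations of $V''$, so there is no exceptional set of configurations. This is why singular states are allowed in (i) and why errors can be tracked in (iii). Note \ref{note:credit} says which ingredients come from earlier work.

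Section \ref{sec:model} fixes the model. Section \ref{sec:prelim} contains the commutator identities and an entropy bound. The main results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Two technical lemmas are left to the Appendix.

\section{The chain, the noise and notation}\label{sec:model}

Sites belong to $\Z$ or to the ring $\Z_N$. Throughout we assume
\begin{equation}\tag{V1}
V\in C^\infty(\R),\qquad V''>0,\qquad V(0)=V'(0)=0.
\end{equation}
For the results that involve noise we also assume that, for some $s\ge1$,
\begin{equation}\tag{V2}
\inf V''>0,\qquad \sup|V^{(k)}|\le k^{sk}\quad\text{for all }k\ge2.
\end{equation}

\begin{example}
The Fermi--Pasta--Ulam--Tsingou potential $r^2/2+r^4/4$ and the Toda potential $e^{-r}+r-1$ satisfy (V1). The potentials $r^2/2+\kappa(1-\cos r)$ with $|\kappa|<1$, and $r^2/2+\kappa(\sqrt{1+r^2}-1)$ with $\kappa>0$, satisfy (V1) and (V2).
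\end{example}

Write $V'_j=V'(r_j)$, $V''_j=V''(r_j)$ and $e_j=p_j^2/2+V(r_j)$. For a set of sites $\Delta$ let $\cH_\Delta=\sum_{j\in\Delta}e_j$, and let $\cH$ be the total energy. The generator of \eqref{newton} is
\[
A=\sum_j\big[(p_j-p_{j-1})\pa_{r_j}+(V'_{j+1}-V'_j)\pa_{p_j}\big].
\]
A differential operator with smooth coefficients is \emph{local} if its coefficients and derivatives involve finitely many sites. If $X$ is a local vector field, $X\cH$ makes sense also on $\Z$.

\begin{definition}
Let $\mu$ be a probability measure on $(\R^2)^\Z$ with
\begin{equation}\label{moment}
\sup_j\mu\big(p_j^2+(V'_j)^2\big)<\infty.
\end{equation}
We call $\mu$ \emph{stationary} if $\mu(A\phi)=0$ for every finite interval $\Delta$ and every $\phi\in C_c^\infty(\R^{2\Delta})$. The \emph{Gibbs state} with velocity $u$, tension $\tau$ and temperature $T>0$ is the product measure whose one-site density is proportional to
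\[
\exp\big(-[(p-u)^2/2+V(r)-\tau r]/T\big),
\]
whenever this function is integrable. For $T=0$ it is the point mass given by $p_j=u$, $V'_j=\tau$.
\end{definition}

Let $G_b$ be the group of the six permutations of $p_{b-1},p_b,p_{b+1}$; they fix all other coordinates. We set $\sigma\phi=\phi\circ\sigma^{-1}$ and $A^\sigma=\sigma A\sigma^{-1}$.

\begin{definition}[Sparse noise]
A nonempty set $B\subset\Z_N$ is \emph{$\ell$-admissible} if the gaps between its consecutive points lie in $[3,\ell]$. In particular the triples $\{b-1,b,b+1\}$, $b\in B$, are disjoint. We put
\[
S=\sum_{b\in B}\sum_{\sigma\in G_b}(\sigma-1).
\]
For $0<\gamma\le1$, we denote by $\mu_t=f_t\,dr\,dp$ the law at time $t$ of the process with generator $N(A+\gamma S)$.
\end{definition}

This process preserves $\cH$ and Lebesgue measure. When $\mu_0(\cH)<\infty$, Dynkin's formula holds for smooth $\phi$ such that $(|\phi|+|A\phi|)/(1+\cH)$ is bounded.

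We finish with some thermodynamics, under (V2). Put
\[
\xi_j=(r_j,p_j,e_j),\qquad J_j=(p_j,V'_{j+1},p_jV'_{j+1}),\qquad\text{so that}\quad A\xi_j=J_j-J_{j-1}.
\]
With $\lambda=(\tau,u,-1)/T$, the one-site Gibbs density is $e^{\lambda\cdot\xi-\Theta(\lambda)}$. We denote its averages by $\la\cdot\ra$. The vector $U=\la\xi\ra=\nabla\Theta(\lambda)=(\mathsf r,u,\mathsf e)$ determines $\lambda$. The tension $\tau=\la V'\ra$ is a smooth function of $\mathsf r$ and $\varepsilon=\mathsf e-u^2/2$, with partial derivatives $\tau_{\mathsf r},\tau_\varepsilon$. The flux $\mathbf F(U)=(u,\tau,u\tau)$ is the $\lambda$-gradient of $-\lambda_1\lambda_2/\lambda_3$. Consequently a $C^2$ solution of \eqref{euler} on $\R/\Z$ satisfies
\begin{equation}\label{sym}
\pa_t\lambda=D\mathbf F(U)^{\mathsf T}\pa_x\lambda,\qquad \int_0^1\pa_x\lambda\cdot\mathbf F(U)\,dx=0.
\end{equation}
Given such a solution, let $\nu_t$ be the product measure with parameter $\lambda_j(t)=\lambda(t,j/N)$ at site $j$. Let $H_N(t)$ be the relative entropy of $\mu_t$ with respect to $\nu_t$. We often use the \emph{entropy inequality} $\mu_t(G)\le H_N(t)+\log\nu_t(e^G)$.

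\section{Preliminary results: commutators of conjugated flows}\label{sec:prelim}

Introduce the constant vector fields
\[
a_j=\pa_{p_j}-\pa_{p_{j-1}},\qquad d_j=2\pa_{r_j}-\pa_{r_{j-1}}-\pa_{r_{j+1}}.
\]
Since $A=\sum_jp_j(\pa_{r_j}-\pa_{r_{j+1}})-\sum_jV'_ja_j$, we have
\begin{equation}\label{lin}
[a_j,A]=d_j,\qquad [d_j,A]=V''_{j+1}a_{j+1}-2V''_ja_j+V''_{j-1}a_{j-1}.
\end{equation}
For local vector fields $X,Y$ define the energy preserving field
\[
X\wedge Y=(X\cH)Y-(Y\cH)X.
\]
This operation is antisymmetric and bilinear over functions. In particular
\[
Y_j:=a_j\wedge a_{j+1}=(p_{j+1}-p_j)\pa_{p_{j-1}}+(p_{j-1}-p_{j+1})\pa_{p_j}+(p_j-p_{j-1})\pa_{p_{j+1}}
\]
generates the rotations of $(p_{j-1},p_j,p_{j+1})$ about the axis $(1,1,1)$. Its flow at times $\pm2\pi/3\sqrt3$ gives the two cyclic permutations of these momenta.

Fix a site $b$. Let $\sigma_1$ exchange $p_{b-1},p_b$ and let $\sigma_2$ exchange $p_b,p_{b+1}$. Set
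\[
E_j=a_j\wedge a_b,\qquad F_j=d_j\wedge a_b,\qquad \tilde A=\tfrac12(A+A^{\sigma_1}),\qquad h=V''_{b-1}+4V''_b+V''_{b+1},
\]
and $c_j=a_ja_b\cH\in\{2,-1,0\}$.

\begin{lemma}\label{lem:alg}
We have $E_b=0$, $F_b=A^{\sigma_1}-A$ and, for every $j$,
\begin{align}
hE_{b+1}&=[A-A^{\sigma_1},\,A^{\sigma_2}-A^{\sigma_2\sigma_1}],\label{r0}\\
F_j&=[E_j,\tilde A]+\tfrac12c_jF_b,\label{r1}\\
V''_{j+1}E_{j+1}-2V''_jE_j+V''_{j-1}E_{j-1}&=[F_j,\tilde A],\label{r2}\\
2Y_j&=c_{j+1}E_j-c_jE_{j+1}-[E_j,E_{j+1}].\label{r3}
\end{align}
\end{lemma}

\begin{proof}
Conservation of energy gives $A(X\cH)=-[X,A]\cH$, and hence
\begin{equation}\label{leib}
[X\wedge Y,A]=[X,A]\wedge Y+X\wedge[Y,A].
\end{equation}
For constant fields $X,Y,Z$, expanding the commutator gives
\begin{equation}\label{so}
[X\wedge Z,Y\wedge Z]=(YZ\cH)\,X\wedge Z-(XZ\cH)\,Y\wedge Z-(ZZ\cH)\,X\wedge Y.
\end{equation}

The map $\sigma_1$ is the reflection $p\mapsto p-(a_b\cH)a_b$. Conjugation by it adds $-(a_b\cH)d_b$ to the $r$-part of $A$. It also exchanges the forces on $b-1$ and $b$, which adds $-(V'_{b+1}-2V'_b+V'_{b-1})a_b=(d_b\cH)a_b$ to the $p$-part. Thus $A-A^{\sigma_1}=a_b\wedge d_b=-F_b$. Conjugating by $\sigma_2$ gives $A^{\sigma_2}-A^{\sigma_2\sigma_1}=(a_b+a_{b+1})\wedge d_b$. Now \eqref{so} with $Z=d_b$ yields \eqref{r0}.

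For constant $X$, \eqref{leib} and \eqref{so} give
\[
[X\wedge a_b,A]=[X,A]\wedge a_b+X\wedge d_b,\qquad [X\wedge a_b,F_b]=-(Xa_b\cH)F_b-2X\wedge d_b.
\]
As $\tilde A=A+F_b/2$, it follows that $[X\wedge a_b,\tilde A]=[X,A]\wedge a_b-\frac12(Xa_b\cH)F_b$. By \eqref{lin}, the choices $X=a_j$ and $X=d_j$ give \eqref{r1} and \eqref{r2}. Finally, \eqref{r3} is \eqref{so} with $Z=a_b$.
\end{proof}

The fields $E_j$ differentiate only in $p$, so they commute with functions of $r$. Therefore \eqref{r0} can be solved for $E_{b+1}$, and \eqref{r2} for either of $E_{j\pm1}$, with all functions of $r$ written as multiplication operators \emph{on the right}.

\begin{prop}\label{prop:words}
Let $k=|j-b|+1$. Then $Y_j$ is a linear combination, with coefficients in $[-1,1]$, of at most $C^k$ operators $A^\sigma w$ with $\sigma\in G_b$. Here $C$ is an absolute constant, and each $w$ is a product of at most $Ck$ factors from the list
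\begin{equation}\label{list}
A^\sigma\ \ (\sigma\in G_b),\qquad 1/h,\qquad E_i,\ F_i,\ V''_i,\ 1/V''_i\ \ (|i-b|\le k).
\end{equation}
The same identity holds with $A^\sigma+K$ in place of every $A^\sigma$, for any operator $K$ that commutes with the $E_i$ and $F_i$ in \eqref{list}.
\end{prop}

\begin{proof}
The fields $E_b,F_b,E_{b+1}$ have such a representation. If $X$ is one of the $E_i,F_i$ and has one, so does $[X,\tilde A]=X\tilde A-\tilde AX$: substitute it in the first term and leave the second as it is. Apply \eqref{r1} and \eqref{r2} alternately, moving away from $b$, and finish with \eqref{r3}. Each step multiplies the number of terms by a bounded factor and adds a bounded number of factors to each word. The $A^\sigma$ enter Lemma \ref{lem:alg} only through differences and through commutators with $E_i,F_i$. This proves the last assertion.
\end{proof}

The following standard bound is the only information we extract from the noise.

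\begin{lemma}\label{lem:ent}
Assume {\rm(V2)}, $\mu_0(\cH)\le C_0N$ and $\int f_0\log f_0\le C_0N$. Then $\int f_t\log f_t$ is nonincreasing and
\[
\int_0^\infty\sum_{b\in B}\sum_{\sigma\in G_b}\|\sigma f_t-f_t\|_{L^1}^2\,dt\le C/\gamma,
\]
where $C$ depends only on $C_0$ and $V$.
\end{lemma}

\begin{proof}
By approximation we may suppose that $f_0e^{\cH}$ is bounded above and away from zero; the evolution preserves such bounds. Then
\[
\frac d{dt}\int f_t\log f_t=-\frac{N\gamma}2\sum_{b,\sigma}\int(\sigma f_t-f_t)\log\frac{\sigma f_t}{f_t}\le-\frac{N\gamma}2\sum_{b,\sigma}\|\sigma f_t-f_t\|_{L^1}^2,
\]
by $(x-y)\log(x/y)\ge2(x-y)^2/(x+y)$ and the Cauchy--Schwarz inequality. On the other hand $\int f_t\log f_t\ge-\mu_t(\cH)-\log\int e^{-\cH}\ge-CN$.
\end{proof}

\begin{note}\label{note:credit}
Moving along a chain by commutators and dividing by $V''$ is the mechanism of \cite{EPR}, where the noise fields are constant and do not conserve energy. Commutators of flows between which a process switches at random are used in finite dimensions in \cite{BH}. The fields $Y_j$ serve as a noise in \cite{BBO}; here they are generated by the dynamics. Our relative entropy computation follows \cite{Yau,OVY,EO}. The step from exchangeable momenta to the equilibrium currents is a finite-block version of the idea of \cite{FFL}, combined with Stein's equation \cite{Stein}. The additional ingredients are Lemma \ref{lem:alg} and its quantitative use in Proposition \ref{prop:mix}.
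\end{note}

\section{Main results: stationary states and the hydrodynamic limit}\label{sec:main}

\begin{theorem}\label{thm:rigid}
Assume {\rm(V1)}. Let $\mu$ satisfy \eqref{moment} and be stationary. If $\mu$ is invariant under $G_b$ for one site $b$, then $\mu$ is a mixture of Gibbs states.
\end{theorem}

\begin{example}[Two momenta are not enough]
The configurations with $r_{-i}=r_i$ and $p_{-1-i}=-p_i$ for all $i\ge0$ form an invariant subspace for \eqref{newton}. On it $\dot r_0=2p_0$. In the coordinates $(r_i,p_i)_{i\ge0}$ the field $A$ is divergence free and preserves the formal energy
\[
\tfrac12V(r_0)+\sum_{i\ge1}V(r_i)+\tfrac12\sum_{i\ge0}p_i^2 .
\]
Take the associated product measure at unit temperature. It satisfies \eqref{moment} whenever $\int(V')^2e^{-V/2}<\infty$, and it is stationary by integration by parts. Exchanging $p_{-1}$ and $p_0$ amounts to changing the sign of $p_0$, so it preserves the measure. The measure is not a mixture of Gibbs states, because $r_{-1}=r_1\ne r_2$ almost surely.
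\end{example}

\begin{theorem}\label{thm:euler}
Assume {\rm(V1)} and {\rm(V2)}. Let $\delta\in(0,1]$, and let $U$ be a $C^2$ solution of \eqref{euler} on $[0,t_*]\times\R/\Z$ with positive temperature. There are $c,C>0$ with the following property. If
\[
N\ge C,\qquad 3\le\ell\le\frac{c\log N}{\log\log N},\qquad N^{\delta-1}\le\gamma\le1,\qquad H_N(0)\le N,
\]
then for every $\ell$-admissible set $B$,
\begin{equation}\label{rate}
\sup_{t\le t_*}H_N(t)\le C\big(H_N(0)+N^{1-c/\ell}\big).
\end{equation}
Consequently, for $t\le t_*$ and every function $g$ with $|g|\le1$,
\begin{equation}\label{lln}
\mu_t\Big(\Big|\frac1N\sum_jg(j/N)\big(\xi_j-U(t,j/N)\big)\Big|\Big)\le C\Big(\frac{H_N(0)}N+N^{-c/\ell}\Big)^{1/2}.
\end{equation}
\end{theorem}

\begin{note}
In the stated range $N^{-c/\ell}\le1/\log N$, and for bounded $\ell$ the rate is a power of $N$. We do not know whether the spacing can be taken much larger than $\log N$. Theorem \ref{thm:euler} does not cover the quartic or Toda potentials, since we use the upper bound on $V''$ to dominate the energy current by the energy.
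\end{note}

\subsection{The ergodic hypothesis with sparse noise}
Assume (V2), and let $B=\ell\Z$ with $\ell\ge3$. The process on $\Z$ with generator $A+S$ is constructed as follows. Given the Poisson clocks, let $\pi_t$ be the map that applies in each triple the permutations performed up to time $t$. The configuration is $\omega=\pi_t\tilde\omega$, where
\begin{equation}\label{ode}
\dot{\tilde\omega}=\pi_t^{-1}A(\pi_t\tilde\omega).
\end{equation}
The right-hand side is globally Lipschitz for the norm $\|\omega\|_b^2=\sum_je^{-|j-b|}(r_j^2+p_j^2)$, uniformly in $t$ and $b$. Hence \eqref{ode} has a unique global solution.

\begin{corollary}
Let $\mu$ be invariant for this process and under the shift by $\ell$. Suppose that its marginal on $N$ consecutive sites has relative entropy $O(N)$ with respect to a Gibbs state of positive temperature. Then $\mu$ is a mixture of Gibbs states.
\end{corollary}

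\begin{proof}
We use the finite volume entropy argument of \cite{FFL}. Periodicity and the entropy inequality give $\sup_j\mu(e_j)<\infty$. For $N\in\ell\Z$, close the sites $-1,\dots,N-2$ into a ring, and run the process $\omega^N$ on it with the same initial data and clocks. Extended by zero, it solves \eqref{ode} up to an error of size $C\sqrt{\cH(\omega^N)}$ located at the two ends. Fix $t$. By Gronwall's lemma, $\mathbb E\|\omega(t')-\omega^N(t')\|_b^2\to0$ as $N\to\infty$, uniformly in $t'\le t$ and $b\in[N/3,2N/3]$.

Let $\phi$ be a Lipschitz function of finitely many sites with $|\phi|\le1$. For $\sigma\in G_0$ put $D=|\mu(\sigma\phi-\phi)|$. Test the density of $\omega^N(t')$ against the translates of $\sigma\phi-\phi$. For each $b\in B\cap[N/3,2N/3]$, this shows that the corresponding $L^1$ norm in Lemma \ref{lem:ent} is at least $D-o(1)$. That lemma, with time slowed by the factor $N$, gives $tD^2/(3\ell)\le C$. Since $t$ is arbitrary, $D=0$. So $\mu$ is invariant under every $G_b$, $b\in B$. Then $\mu(A\phi)=\mu((A+S)\phi)=0$ for test functions $\phi$, and Theorem \ref{thm:rigid} applies.
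\end{proof}

\section{Proofs of main results}\label{sec:proofs}

Fix a Gevrey function $\chi_0:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Gevrey means that the $k$-th derivative is bounded by $(k+2)^{C(k+1)}$.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
\emph{Step 1: propagation.} Let $\mathcal N$ be the space of local differential operators $X$ such that $\mu(X\phi)=0$ for all sufficiently large intervals $\Delta$ and all $\phi\in C_c^\infty(\R^{2\Delta})$. It is closed under right multiplication by local operators, and hence under commutators. By assumption $\mu(A^\sigma\phi)=0$ for $\sigma\in G_b$, so $\mathcal N$ contains the differences $A^\sigma-A^{\sigma'}$.

Moreover $X\in\mathcal N$ implies $[X,\tilde A]\in\mathcal N$. Indeed $\mu(\tilde AX\phi)=0$. The function $\tilde A\phi$ also depends on the two sites adjacent to $\Delta$. Multiply it by a cutoff in the variables of those sites, which commutes with $X$. Removing the cutoff by \eqref{moment} and dominated convergence, we get $\mu(X\tilde A\phi)=0$.

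Lemma \ref{lem:alg} now shows by induction that all $E_j$ and $F_j$ lie in $\mathcal N$. Let $\mathcal E$ be the real span of all $a_j$ and $d_j$. By \eqref{so} with $Z=a_b$,
\[
X\wedge Y\in\mathcal N\qquad\text{for all }X,Y\in\mathcal E.
\]
In particular $\mu$ is invariant under the flow of each $Y_j$, and so under all even finite permutations of the momenta.

\emph{Step 2: identification.} Let $X\in\mathcal E$, let $\phi$ be a test function, and let $i$ be so large that neither involves the sites $i-1,i$. Let $\psi$ be a bounded tail-measurable function. Apply $X\wedge a_i$ to $(p_i-p_{i-1})\phi\,\chi_0(\cH_\Delta/R)\psi$, with $\Delta$ large. The result has mean zero: this is clear if $\psi$ is replaced by a test function of the sites outside $\Delta$, and extends by a monotone class argument. The field $X\wedge a_i$ annihilates $\cH_\Delta$. Letting $R\to\infty$ gives
\begin{equation}\label{prekms}
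\mu\big(\psi\,(X\cH)\,\phi\big)=\mu\big(\psi\,\tfrac12(p_i-p_{i-1})^2\,X\phi\big).
\end{equation}

By Step 1 the variables $(p_i-p_{i-1})^2$ are identically distributed, hence uniformly integrable. So along a subsequence the averages
\[
\frac1{2n}\sum_{i=1}^n(p_i-p_{i-1})^2,\qquad \frac1n\sum_{i=1}^np_i,\qquad \frac1{2n}\sum_{0<|i|\le n}V'_i
\]
converge weakly in $L^1(\mu)$ to tail-measurable functions $T\ge0$, $u$ and $\tau$. Shifting the range of summation by a fixed amount does not change these limits. Averaging over $i$, we may replace $\frac12(p_i-p_{i-1})^2$ by $T$ in \eqref{prekms}. Now choose
\[
X=\pa_{p_j}-\frac1n\sum_{k=1}^n\pa_{p_{j+k}}\qquad\text{or}\qquad X=\pa_{r_j}-\frac1{2n}\sum_{0<|k|\le n}\pa_{r_{j+k}}.
\]
Both lie in $\mathcal E$; for the second, note that its coefficients have zero sum and zero first moment. In the limit,
\[
\mu\big(\psi[T\pa_{p_j}\phi-(p_j-u)\phi]\big)=0,\qquad \mu\big(\psi[T\pa_{r_j}\phi-(V'_j-\tau)\phi]\big)=0.
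\]
Using a countable dense family of $\phi$, we see that these identities hold with $\psi=1$ for almost every conditional law $\mu'$ of $\mu$ given $(u,\tau,T)$. If $T=0$, they say that $p_j=u$ and $V'_j=\tau$. If $T>0$, they say that the marginal of $\mu'$ on any interval $\Delta$, multiplied by
\[
\exp\Big(\frac1T\sum_{j\in\Delta}\big[(p_j-u)^2/2+V(r_j)-\tau r_j\big]\Big),
\]
has zero distributional gradient. In both cases $\mu'$ is a Gibbs state.
\end{proof}

We now prepare the proof of Theorem \ref{thm:euler}, and work under its hypotheses. Constants $C,c'$ may depend on $V$ and $U$, but not on $N,\ell,B,\gamma$, nor on the exponent $c\le1$, which is chosen last. Put
\[
n=\lfloor N^{c/\ell}\rfloor .
\]
Then $\log N-1\le n\le N^{1/3}$, so $n/\ell$ is as large as we please for large $N$.

The entropy inequality gives $\mu_t(\cH)=\mu_0(\cH)\le CN$, and clearly $\int f_0\log f_0\le CN$. By Lemma \ref{lem:ent}, $H_N(t)\le CN$ and
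\begin{equation}\label{delta}
\sum_{b\in B}\delta_b\le C\sqrt{N/\gamma}\le CN^{1-\delta/2},\qquad\text{where}\quad \delta_b=\sum_{\sigma\in G_b}\int_0^{t_*}\|\sigma f_t-f_t\|_{L^1}dt.
\end{equation}

Partition the ring into intervals $\Lambda$, called blocks, with lengths in $[n,2n)$. Let $\Lambda^k$ be the set of sites at distance less than $kn$ from $\Lambda$. Let $j^*$ be the centre of the noisy triple that contains $j$, with $j^*=j$ if there is none. Define
\[
\epsilon_\Lambda=\frac1N+\sum_{b\in B\cap\Lambda^3}\delta_b,\qquad W_\Lambda=\sum_je^{-\dist(j^*,\Lambda^3)}e_j,\qquad L_\Lambda=A+\gamma\sum_{b\in B\setminus\Lambda^3}\sum_{\sigma\in G_b}(\sigma-1).
\]
Then
\begin{equation}\label{sums}
\sum_\Lambda\epsilon_\Lambda\le CN^{1-\delta/2},\qquad \sum_\Lambda W_\Lambda\le C\cH.
\end{equation}
For an interval $I\subset[0,t_*]$ write $\M\phi=\int_I\mu_t(\phi)\,dt$. Dynkin's formula gives
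\begin{equation}\label{dynkin}
|\M(L_\Lambda\phi)|\le2\epsilon_\Lambda\|\phi\|_\infty.
\end{equation}

Call a function \emph{tame} on a set if $\|D^k\phi\|\le(n+k)^{C(k+1)}$ there for all $k\ge0$, in the Euclidean operator norm. By the formulas of Leibniz and Fa\`a di Bruno, tameness is preserved by products, by sums of $n^C$ terms, by differentiation and by composition with a Gevrey function.

The next proposition says that, on time average, all the momenta of a block are nearly exchangeable. Let $\Pi$ denote the average over the even permutations of $(p_j)_{j\in\Lambda}$.

\begin{prop}\label{prop:mix}
Let $\psi$ be a tame function of the sites in $\Lambda^1$, supported in $\{\cH_{\Lambda^1}\le n^3\}$. Then
\[
|\M(\psi-\Pi\psi)|\le n^{C\ell}\epsilon_\Lambda+n^{-1}\M W_\Lambda.
\]
\end{prop}

\begin{proof}
We drop the subscript $\Lambda$. An even permutation of $\Lambda$ is a product of at most $4n^2$ cycles of three consecutive sites. Each cycle is a value of the flow of some $Y_j$, and the hypotheses on $\psi$ are invariant under these flows. It therefore suffices to prove, for $\{j-1,j,j+1\}\subset\Lambda$, that
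\begin{equation}\label{goal}
|\M(Y_j\psi)|\le n^{C\ell}\epsilon+n^{-4}\M W.
\end{equation}

Repeated application of $A$ to $\psi$ would bring in high powers of variables outside $\Lambda^1$, which the energy does not control. To avoid this we insert the cutoff $\chi$ of Lemma \ref{lem:cut}. The function $Y_j(\psi(1-\chi))$ vanishes where $W<R/C$. Since $\|D\chi\|\le C$, it is bounded by $n^{C_1}$ with $C_1$ independent of $R$. Choose $R=n^{C_1+5}$. Markov's inequality then bounds its contribution by $n^{-4}\M W$.

Pick $b\in B$ with $|j-b|\le\ell$. For $\sigma\in G_b$ put $L^\sigma=\sigma L\sigma^{-1}=A^\sigma+(L-A)$. We have $L^\sigma=L\sigma^{-1}+(1-\sigma^{-1})L^\sigma$. So \eqref{dynkin} and the definition of $\delta_b$ give
\[
|\M(L^\sigma\phi)|\le\epsilon\big(2\|\phi\|_\infty+\|L^\sigma\phi\|_\infty\big),\qquad\phi\in C_c^\infty(\R^{2N}).
\]
Apply Proposition \ref{prop:words}, with $K=L-A$, to the function $\psi\chi$. Then \eqref{goal} follows once we show
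\begin{equation}\label{word}
\|w(\psi\chi)\|_\infty\le n^{C\ell}
\end{equation}
for every product $w$ of $m\le C\ell$ factors from \eqref{list}, with $L^\sigma$ in place of $A^\sigma$.

Write $L^\sigma=L+(A^\sigma-A)$ and view $\psi$ as a multiplication operator. Then $w\psi$ is a sum of at most $2^m$ products of $L$ and of local factors. Each local factor has order at most one and involves only sites of $\Lambda^1$. Let $A_0$ consist of the terms of $A$ that involve only sites of $\Lambda^2$. If a local operator $X$ involves only interior sites of $\Lambda^2$, then
\[
LX=XL+[A_0,X],
\]
and $[A_0,X]$ involves at most one more site on each side than $X$. Since $m+2<n$, this rule lets us move every $L$ to the right. After expanding the commutators, $w(\psi\chi)$ becomes a sum of at most $(Cm)^m$ terms
\[
\pm X_1\cdots X_q\,L^k\chi,\qquad q+k\le m+1,
\]
where each $X_i$ is $A_0$ or a local factor. On the support of $L^k\chi$ we have $\cH_{\Lambda^2}\le CR$, so the coefficients of the $X_i$ are tame there. By Leibniz's rule each term is a sum of at most $(Cnm)^{m+1}$ products. Each product has at most $m+2$ factors, carrying at most $m$ derivatives in all. By tameness and \eqref{chi}, it is bounded by $n^{C(m+1)}$. This proves \eqref{word}.
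\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
\emph{Step 1: the entropy balance.} Put $\Phi_t=\sum_j\lambda_j(t)\cdot\xi_j$ and $U_j=U(t,j/N)$. Then
\[
H_N(t)=\int f_t\log f_t-\mu_t(\Phi_t)+\sum_j\Theta(\lambda_j(t)),
\]
and the first term is nonincreasing. Apply Dynkin's formula to $\Phi_t$, sum by parts, and use \eqref{sym} together with $\sum_j|J_j|\le C(N+\cH)$. For $t_1\le t_*$ we get
\begin{equation}\label{balance}
H_N(t_1)\le H_N(0)+C+\int_0^{t_1}\mu_t\Big(\sum_j\pa_x\lambda(t,j/N)\cdot\hat J_j-N\gamma S\Phi_t\Big)dt,
\end{equation}
where $\hat J_j=J_j-\mathbf F(U_j)-D\mathbf F(U_j)(\xi_j-U_j)$.

Consider the noise term. For $\sigma\in G_b$ we have
\[
N(\sigma\Phi_t-\Phi_t)=\sigma\eta_b-\eta_b,\qquad \eta_b=N\sum_{|j-b|\le1}(\lambda_j-\lambda_b)\cdot\xi_j .
\]
Here $|\eta_b|\le C(1+\cH_b)$, where $\cH_b=e_{b-1}+e_b+e_{b+1}$ is $G_b$-invariant. Hence
\[
|\mu_t(\sigma\eta_b-\eta_b)|\le Cn\|\sigma f_t-f_t\|_{L^1}+C\mu_t(\cH_b\mathbf 1_{\cH_b>n}).
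\]
By the entropy inequality, the last terms sum over $b$ to at most $C(H_N(t)+Ne^{-c'n})$. By \eqref{delta}, the noise contributes at most $C\int_0^{t_1}H_N+CN/n+CnN^{1-\delta/2}$ to \eqref{balance}.

\emph{Step 2: freezing the coefficients.} Divide $[0,t_1]$ into $n$ equal intervals $I$. On each cell $I\times\Lambda$, replace $U$ and $\pa_x\lambda$ by their values at one point of the cell. They change by $O(1/n)$, so the total error in \eqref{balance} is $O(N/n)$. From now on $u,\tau,T$ and $\la\cdot\ra$ refer to the frozen values.

Call a family of functions $G_\Lambda$ of the sites in $\Lambda^2$ \emph{controlled} if $\nu_t(e^{c'|G_\Lambda|})\le C$ for $t\in I$. The sets $\Lambda^2$ split into boundedly many families of disjoint sets. So the entropy inequality gives
\begin{equation}\label{control}
\sum_\Lambda\mu_t(|G_\Lambda|)\le C\big(H_N(t)+N/n\big).
\end{equation}
A sum of boundedly many controlled families is controlled. The following are controlled:
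\begin{enumerate}
\item[(a)] $1+e_j$, for one site $j\in\Lambda^2$;
\item[(b)] $Z_\Lambda=\cH_{\Lambda^2}\mathbf 1\{\cH_{\Lambda^2}\ge Mn\}$, for a large constant $M$ which we now fix;
\item[(c)] $\min(X_g^2/n,|X_g|)$, where $X_g=\sum_{j\in\Lambda}g(r_j,p_j)$, $|g|\le C(1+e)$ and $\la g\ra=0$.
\end{enumerate}
For (b), use $e^{c'Z_\Lambda}\le1+e^{2c'\cH_{\Lambda^2}-c'Mn}$. For (c), use $\nu_t(X_g)=O(1)$ and Bernstein's inequality for independent subexponential variables, $\nu_t(|X_g-\nu_t(X_g)|>x)\le2e^{-c'\min(x^2/n,x)}$.

Relabel a block as $\Lambda=\{1,\dots,m\}$, and put
\begin{equation}\label{zeta}
\zeta(r)=V'(r)-\tau-\tau_{\mathsf r}(r-\mathsf r)-\tau_\varepsilon(V(r)-\la V\ra).
\end{equation}
The components of $\hat J_j$ are
\[
\hat J^1_j=0,\qquad \hat J^2_j=V'_{j+1}-V'_j+\zeta(r_j)-\tfrac12\tau_\varepsilon\big((p_j-u)^2-T\big),
\]
and $\hat J^3_j=u\hat J^2_j+(p_j-u)(V'_{j+1}-\tau)$. Up to terms of type (a), the sum over $\Lambda$ in \eqref{balance} is therefore a combination, with bounded constant coefficients, of
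\[
Q_1=\sum_{j=1}^{m-1}(p_j-u)(V'_{j+1}-\tau),\qquad Q_2=X_\zeta-\tfrac12\tau_\varepsilon X_{(p-u)^2-T}.
\]

Introduce the cutoff
\[
\theta=\chi_0\Big(\frac1{Mn}\sum_j\big(1-\dist(j,\Lambda)/n\big)_+e_j\Big).
\]
It is a tame function of the sites in $\Lambda^1$, it commutes with $\Pi$, and it is supported in $\{\cH_{\Lambda^1}\le2Mn^2\}$. Since $|p_jV'_{j+1}|\le C(e_j+e_{j+1})$,
\begin{equation}\label{theta}
(1-\theta)|Q_i|\le CZ_\Lambda,\qquad |A\theta|\le Cn^{-2}Z_\Lambda.
\end{equation}
On the support of $\theta$ we have $\cH_\Lambda\le2Mn$, and so $|X_g|\le Cn$. Hence $\theta X_gX_{g'}/n$ is controlled, by (c).

\emph{Step 3: the heat current.} We have
\[
\Pi Q_1=\frac1mX_{p-u}\big(X_{V'-\tau}-(V'_1-\tau)\big).
\]
Thus $\Pi(\theta Q_1)$ is controlled. Proposition \ref{prop:mix} applies to $\psi=\theta Q_1$. With \eqref{theta} it gives, for $i=1$ and a controlled family $G_\Lambda\ge0$,
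\begin{equation}\label{cell}
|\M Q_i|\le\M G_\Lambda+n^{C\ell}\epsilon_\Lambda+n^{-1}\M W_\Lambda.
\end{equation}

\emph{Step 4: the tension.} We prove \eqref{cell} for $i=2$. Let $\alpha$ be the function of Lemma \ref{lem:stein}. In this step, sums over $j$ and averages (denoted by a bar) run over $2\le j\le m$. Define
\[
P_j=\sum_{i=j}^m(p_i-u),\qquad \Psi=\sum_j\alpha(r_j)(P_j-\overline P).
\]
As $AP_j=V'_{m+1}-V'_j$, the function
\[
A\Psi=\sum_j\alpha'(r_j)(p_j-p_{j-1})(P_j-\overline P)-\sum_j\alpha(r_j)(V'_j-\overline{V'})
\]
involves only sites of $\Lambda$. Let
\[
\hat T=\frac1{m-1}\Big(\sum_{i=1}^m(p_i-u)^2-\frac1mX_{p-u}^2\Big)
\]
be the sample variance of the momenta. The even permutations act $2$-transitively on $\Lambda$, so
\[
\Pi[(p_j-p_{j-1})(p_i-u)]=\hat T(\mathbf 1_{i=j}-\mathbf 1_{i=j-1}),\qquad \Pi[(p_j-p_{j-1})P_k]=\hat T\mathbf 1_{k=j}.
\]
Using \eqref{stein}, we obtain
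\[
\Pi A\Psi=\sum_j\zeta(r_j)+\Big(\frac{m-2}{m-1}\hat T-T\Big)\sum_j\alpha'(r_j)+(\overline{V'}-\tau)\sum_j\alpha(r_j).
\]
On the support of $\theta$,
\begin{align*}
\frac{m-2}{m-1}\hat T-T&=\frac1mX_{(p-u)^2-T}-\frac1{m^2}X_{p-u}^2+O(1/n),\\
\sum_j\alpha'(r_j)&=-\frac m2\tau_\varepsilon+X_{\alpha'-\la\alpha'\ra}+O(1+e_1).
\end{align*}
Since also $\la\alpha\ra=0$, it follows from (a) and (c) that $\theta(\Pi A\Psi-Q_2)$ is controlled. Now write
\[
Q_2=(1-\theta)Q_2+\theta(Q_2-\Pi A\Psi)+(\Pi-1)(\theta A\Psi)+A(\theta\Psi)-\Psi A\theta .
\]
The first two terms are controlled. So is the last, by \eqref{theta}, because $|\Psi|\le Cn^2$ on the support of $\theta$. Proposition \ref{prop:mix} applies to the third. The fourth equals $L_\Lambda(\theta\Psi)$, so by \eqref{dynkin} it contributes at most $Cn^2\epsilon_\Lambda$. This proves \eqref{cell} for $i=2$.

\emph{Step 5: conclusion.} Sum \eqref{cell} over the blocks and the $n$ time intervals, using \eqref{sums} and \eqref{control}. Together with Step 1 this gives
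\[
H_N(t_1)\le H_N(0)+C\int_0^{t_1}H_N(t)\,dt+\frac{CN}n+n^{C_2\ell}N^{1-\delta/2},
\]
with $C_2$ independent of $c$. Choose $c\le\delta/(2C_2+2)$. Since $n^{C_2\ell}\le N^{C_2c}$, the last term is at most $N^{1-c}\le N/n$. Gronwall's lemma gives \eqref{rate}.

Finally, let $\Sigma$ be a component of the sum over $j$ in \eqref{lln}. For $0<y\le c'$ we have $\nu_t(e^{y|\Sigma|})\le2e^{Cy^2N}$. The entropy inequality, with $y$ a small multiple of $((H_N(t)+1)/N)^{1/2}$, gives $\mu_t(|\Sigma|)\le C(N(H_N(t)+1))^{1/2}$. This proves \eqref{lln}.
\end{proof}

\section{Appendix}

We keep the notation of Section \ref{sec:proofs}. The first lemma constructs an energy cutoff that can be differentiated many times along the dynamics. It is obtained by averaging in time.

\begin{lemma}\label{lem:cut}
Let $W=W_\Lambda$, $L=L_\Lambda$ and $R=n^\kappa$, with $\kappa>0$ fixed. There is $\chi\in C_c^\infty(\R^{2N})$ with $0\le\chi\le1$ and the following properties. For a constant $C$ independent of $\kappa$, we have $\|D\chi\|\le C$, $\chi=1$ on $\{W\le R/C\}$, and every $L^k\chi$ is supported in $\{W\le CR\}$. Moreover
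\begin{equation}\label{chi}
\|D^iL^k\chi\|\le(n+i+k)^{C_\kappa(i+k+1)}\qquad\text{for all }i,k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi_t$ be the random flow generated by $L$. It is a composition of Hamiltonian flows and permutations. The weights in $W$ are constant on the noisy triples, and neighbouring weights have ratio at most $e^3$. So the permutations preserve $W$, and $|AW|\le CW$. Hence
\[
W/C\le W\circ\Xi_t\le CW,\qquad 0\le t\le1.
\]
Let $\rho\ge0$ be a Gevrey function with integral one and support in $(0,1)$. Put $F=\chi_0(W/R)$ and $\chi=\int\rho(t)\,\mathbb E[F\circ\Xi_t]\,dt$. Integration by parts gives
\begin{equation}\label{Lk}
L^k\chi=(-1)^k\int\rho^{(k)}(t)\,\mathbb E[F\circ\Xi_t]\,dt,
\end{equation}
which proves the assertions on supports and on $\{\chi=1\}$. We have $\|DW\|^2\le CW$ and $\|D^kW\|\le k^{sk}$ for $k\ge2$. So $F$ is tame and $\|DF\|\le C$.

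It remains to bound the derivatives of the flow. Fix $k$ and put $x=(k+1)^{3s}$. Viewed as a map of $\R^{2N}$, $A$ satisfies $\|D^iA\|\le C_0x^{i-1}$ for $1\le i\le k$, with $C_0$ independent of $N$. The permutations are linear isometries and do not change the norms of the derivatives. By Fa\`a di Bruno's formula, Gronwall's lemma and induction on $i$, we get $\|D^i\Xi_t\|\le\pa_z^iy(t,0)$ for $1\le i\le k$, where $y$ solves the majorant equation
\[
\pa_ty=C_0(e^{xy}-1)/x,\qquad y(0,z)=z.
\]
Explicitly, $y=-x^{-1}\log\big(1-e^{C_0t}(1-e^{-xz})\big)$. For $t\le1$ this is analytic and bounded by $1$ in $|z|\le c'/x$. Cauchy's estimate gives $\|D^k\Xi_t\|\le k!\,(C(k+1)^{3s})^k$. The chain rule in \eqref{Lk} now yields \eqref{chi} and $\|D\chi\|\le C$.
\end{proof}

\begin{lemma}\label{lem:stein}
With $\zeta$ as in \eqref{zeta}, there is a smooth function $\alpha$ such that
\begin{equation}\label{stein}
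T\alpha'-(V'-\tau)\alpha=\zeta,\qquad\la\alpha\ra=0,\qquad\la\alpha'\ra=-\tau_\varepsilon/2.
\end{equation}
It satisfies $|\alpha|\le C(1+|r|)$ and $|\alpha'|\le C(1+r^2)$, and it is tame on $\{|r|\le n\}$. These bounds are uniform for $\lambda$ in compact sets.
\end{lemma}

\begin{proof}
Let $v=(V-\tau r)/T$. Since $\la\zeta\ra=0$, we can define
\[
\alpha(r)=\frac{e^{v(r)}}T\int_{-\infty}^r\zeta e^{-v}=-\frac{e^{v(r)}}T\int_r^\infty\zeta e^{-v}.
\]
This solves the differential equation. We have $|\zeta|\le C(1+r^2)$, and $v(r+y)-v(r)\ge c'ry$ when $|r|$ is large and $y$ has the sign of $r$. This gives the bound on $\alpha$, and the equation then gives the bound on $\alpha'$.

For tameness fix $k\ge1$. Choose $x=(n+k)^C$ so that $|\alpha|\le x$ and $|v^{(i+1)}|,|\zeta^{(i)}/T|\le x^{i+1}$ for $i\le k$ and $|r|\le n$. Differentiating $\alpha'=v'\alpha+\zeta/T$ and arguing by induction, we get $|\alpha^{(i)}|\le(3kx)^{i+1}$ for $i\le k$.

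Differentiating $\la V'\ra=\tau$ with respect to $\lambda$ shows that
\[
V'-\tau-\nabla_U\tau\cdot(\xi-U)=\zeta-\tfrac12\tau_\varepsilon\big((p-u)^2-T\big)
\]
is orthogonal to $r$ and to $e$. Hence $\la\zeta r\ra=0$ and $\la\zeta V\ra=\tau_\varepsilon T^2/2$. Integration by parts gives $\la\zeta g\ra=-T\la\alpha g'\ra$ for $g=r$ and for $g=V-\tau r$. The first choice yields $\la\alpha\ra=0$. The second yields $\la(V'-\tau)\alpha\ra=-\tau_\varepsilon T/2$, and by the differential equation the left-hand side equals $T\la\alpha'\ra$.
\end{proof}

\end{document}
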